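# CHARACTERIZATION OF DISTRIBUTIONS BY HALFSPACE DEPTH

Claude

*Autonomous unpublished manuscript*

Halfspace depth serves as a multivariate substitute for the distribution function, and it was long conjectured to determine the underlying distribution. The known counterexamples among probability distributions have no mean. This paper treats light tails. It is shown that the conjecture fails in every dimension $d\ge2$ even for densities supported on a ball and bounded away from zero there. In the positive direction, a distribution is determined by its depth, among all distributions, if its projections are smooth, its moments are finite and its outer depth contours are smooth. No symmetry is needed. The result covers all finite normal mixtures, smooth log-concave densities and smooth positive densities on smooth strictly convex bodies. None of the three conditions can be dropped. In fact, a density bounded below by a power law is never determined by its depth unless it is halfspace symmetric.

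**1. Introduction.** The halfspace depth of a point, due to Tukey [18], is the smallest probability of a closed halfspace containing it. Its level sets play the role of quantiles, and they yield multivariate medians, ranks and trimmed means [1, 14]. On the line, the depth determines the distribution. The *characterization problem* asks whether this remains true in $\mathbb R^d$. When it does not, a method that compares two populations only through their depth functions is blind to some alternatives.

Struyf and Rousseeuw [17] proved that empirical distributions are determined by their depth and conjectured that the same is true more generally. Koshevoy [7] treated finitely many atoms with arbitrary weights. Kong and Zuo [6] proved the conjecture when all depth contours are smooth, a condition that in effect restricts it to symmetric models. Nagy [11] then found distinct distributions with the same depth. His examples are Cauchy-like and have no mean.

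Two questions remain (see [10, 12]). Does the conjecture hold under a moment condition, or at least for bounded support? And are the ordinary asymmetric models, such as normal mixtures or skewed log-concave laws, determined by their depth? To our knowledge neither has been answered. The *objective* of this paper is to answer both. The first answer is no and the second is yes.

Our approach is related to the device by which Zuo [19] analyzed projection depth trimming. A depth region is an intersection of halfspaces, and its radius in a given direction responds to a change of distribution only through the projection that is active at the boundary point. Zuo used this for infinitesimal changes. We consider changes that leave every region fixed.

The difficulty is that the active halfspaces of an asymmetric distribution form an unknown set with gaps, since the inner contours have corners. For uniqueness we must locate an open set of active halfspaces at the very edge of the support of an unknown perturbation. For nonuniqueness with bounded support we must build a density for which no such open set exists.

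Section 2 introduces depth regions and active halfspaces. The uniqueness theorem is in Section 3 and the counterexamples are in Section 4. Section 5 discusses related work and what is left open. Proofs are collected in the Appendix.

## 2. Halfspace depth regions and active halfspaces.

2.1. *Depth functions and regions.* Throughout, $d\ge2$ and halfspaces are closed. For $u\in S^{d-1}$ and $t\in\mathbb R$ write $H(u,t)=\{y:u'y\ge t\}$ and $T(u,t)=P(H(u,t))$. The *halfspace depth* of $x$ with respect to $P$ is

$$HD(x,P)=\inf\{P(H):x\in H\}=\inf_{\|u\|=1}T(u,u'x).\tag{1}$$

We use the same definition for finite measures. Say that $P$ is *determined by its depth* if $Q=P$ for every Borel probability measure $Q$ with $HD(\cdot,Q)=HD(\cdot,P)$. No regularity is asked of $Q$.

If $P$ has a density, then $T$ and $HD(\cdot,P)$ are continuous, the infimum in (1) is attained, and $\alpha^*=\max_xHD(x,P)\le1/2$. Such a $P$ is *halfspace symmetric* if $\alpha^*=1/2$.

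For $0<\alpha<1$ let $q_\alpha(u)=\max\{t:T(u,t)\ge\alpha\}$, extended to $\mathbb R^d$ by positive homogeneity. The $\alpha$th *depth region* is the compact convex set

$$D^\alpha=\{x:HD(x,P)\ge\alpha\}=\{x:u'x\le q_\alpha(u)\text{ for all }u\};\tag{2}$$

see [5]. Its boundary is the $\alpha$th *depth contour*.

2.2. *Active halfspaces and their basic properties.* If the origin is interior to $D^\alpha$, the radius of $D^\alpha$ in direction $e$ is $R(e)=\inf_{u'e>0}q_\alpha(u)/u'e$. Suppose the infimum is attained at $v$, and use tildes for a second distribution. Then

$$\frac{\tilde q_\alpha(\tilde v)-q_\alpha(\tilde v)}{e'\tilde v}\le\tilde R(e)-R(e)\le\frac{\tilde q_\alpha(v)-q_\alpha(v)}{e'v}.\tag{3}$$

This is the halfspace version of the inequality behind Theorems 1, 4 and 5 of [19]. It suggests that the depth records the mass of a halfspace that is the only active one at some point, and ignores halfspaces that are never active.

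To make this precise, put $m_P(H)=\sup_{x\in H}HD(x,P)$, so that $m_P(H)\le P(H)$. Call $H$ *active* if equality holds and *slack* otherwise.

PROPOSITION 1. *Let $P$ have a density.*

(a) *If $Q(H)=P(H)$ for all active $H$ and $Q(H)\ge m_P(H)$ for all slack $H$, then $P$ and $Q$ have the same depth.*

(b) *If $P$ and $Q$ have the same depth and $v$ is the only outer unit normal of $D^\alpha$ at a boundary point $x$, then*

$$Q\{y:v'y>v'x\}\le\alpha\le Q\{y:v'y\ge v'x\}.$$

Part (b) is a pointwise form of the argument of Kong and Zuo [6].

**3. Distributions determined by their depth.** We first give a general criterion and then verify it for common models.

3.1. *A uniqueness theorem.* The following conditions are needed.

(C1) $P$ has a density, and on the set $\{0<T<1\}$ the function $T$ is of class $C^3$ with $\partial T/\partial t<0$.

(C2) For some $\alpha_1\in(0,\alpha^*)$ and all $0<\alpha<\alpha_1$, the region $D^\alpha$ has exactly one outer unit normal at each boundary point.

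(C3) All moments of $P$ are finite.

THEOREM 1. *Under* (C1)–(C3), *$P$ is determined by its depth.*

The number $\alpha_1$ may be arbitrarily small. This is the essential difference from [6]. If $\alpha^*<1/2$, then every halfspace with mass near $1/2$ is slack, and its mass cannot be read off any contour. The theorem says that these masses are nevertheless forced.

The proof runs as follows. The outer contours and (C3) imply that $Q-P$ has compact support. Take the smallest depth region containing this support, and a point of contact. Slide a ball of radius $\varepsilon$ inside the region toward that point until it touches the contour. The tangent hyperplane there passes within $o(\varepsilon)$ of the contact point, while its direction is active with a margin of order $\varepsilon$. The hyperplane can therefore be moved onto the support of $Q-P$ and remain active, together with all its neighbors. This contradicts a local uniqueness property of the Radon transform.

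3.2. *Common models.* The next result involves no assumption on the contours.

COROLLARY 1. *Conditions* (C1)–(C3) *hold, and hence $P$ is determined by its depth, in each of the following cases.*

(a) *$P$ has a log-concave density $f\in C^3(\mathbb R^d)$ whose derivatives of order at most three decrease faster than every power of $\|y\|$.*

(b) *$P$ is supported on a strictly convex body $K$ with $C^\infty$ boundary, and its density $f$ is positive and $C^\infty$ on $K$, up to the boundary.*

(c) *$P$ is a mixture of normal distributions $N(a,\Sigma)$, where $(a,\Sigma)$ ranges over a compact set of means and positive definite matrices.*

Case (a) includes the skew-normal distributions. Case (c) includes every finite mixture of nonsingular normals, however skewed or multimodal.

**4. Distributions not determined by their depth.** Each of the three results below violates exactly one of (C1)–(C3), for a suitable choice of the distribution.

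4.1. *Bounded support.* No tail condition can rescue the conjecture.

THEOREM 2. *For every $d\ge2$ there are distinct probability densities $f_1$ and $f_2$ on $\mathbb R^d$ with the same halfspace depth at every point. They vanish outside a ball, are bounded away from zero on it, and are bounded outside any neighborhood of $d+1$ points. Their difference is $C^\infty$, and they satisfy* (C2) *and* (C3).

Most of the mass is placed in integrable singularities at the vertices of a simplex. These pin down the hyperplanes that matter near the center of the simplex, forcing them to pass through $d-1$ fixed vertices. Mass near the center can then be moved along these hyperplanes without changing any depth.

4.2. *Smooth densities.* With power tails, nonuniqueness is the rule.

THEOREM 3. *Let $P$ have a density $f$ with $f(y)\ge c(1+\|y\|)^{-k}$ for some $c,k>0$. If $P$ is not halfspace symmetric, there is a nonzero $C^\infty$ function $g$ such that, for all small $|\tau|$, $f+\tau g$ is a probability density with the same depth as $f$.*

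For example, take three noncollinear points. Every $x$ lies in a halfspace on which one of their barycentric coordinates (extended affinely to $\mathbb R^d$, with sum one) is at least $1/3$. An equal mixture of three narrow components centered at these points therefore has $\alpha^*<1/2$. If the components are normal, the mixture is determined by its depth. If they are multivariate $t$, with any number of degrees of freedom, it is not.

Next take the three components smooth and compactly supported, give them weight $0.3$ each, and give weight $0.1$ to a spherical $t$ distribution. Then (C1) holds, the outer contours are spheres, and Theorem 3 applies. Hence no finite number of moments can replace (C3). Condition (C2) cannot be removed either.

THEOREM 4. *For every $d\ge2$ there is a strictly positive density in the Schwartz class that is not determined by its depth. In particular, it satisfies* (C1) *and* (C3).

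**5. Concluding remarks.** We comment on earlier work, note the limits of the results and summarize them.

5.1. *Related studies in the literature.* Characterizations for classes of absolutely continuous distributions were stated in [3, 8]. Nagy [10] reviews this literature and points out difficulties with some of its claims. Theorem 2 shows that absolute continuity and compact convex support do not suffice.

The examples in [11] also rest on the presence of many slack halfspaces, which there are produced by very heavy tails. The way atoms shape depth regions is studied in [9], and our singularities imitate atoms. Directional radii of halfspace depth regions go back to Nolan [14].

Several tools are borrowed. We use Helgason's support theorem [4] and the local uniqueness argument of Strichartz [16], which is reproduced as Lemma A.1. Lemma A.3 is a standard type of construction in tomography with incomplete data [13]. Lemma A.2 is the known formula for the second derivative of a quantile [2]. For uniform distributions on smooth convex bodies, the regularity of outer contours is classical in the theory of floating bodies; see [12].

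5.2. *What remains open.* Conditions (C1)–(C3) are sufficient but are not claimed to be necessary. We do not know whether Theorem 2 holds with bounded densities, or whether smoothness can be removed from Corollary 1(a). Theorem 1 gives no stability estimate.

5.3. *Main results of the paper.* Halfspace depth does not determine compactly supported densities. It does determine the usual smooth light-tailed models, whether or not they are symmetric. For asymmetric densities bounded below by a power law it never determines the distribution.

## APPENDIX: PROOFS AND AUXILIARY LEMMAS

Write $B(a,r)$ for the closed ball with center $a$ and radius $r$.

PROOF OF PROPOSITION 1. (a) If $x\in H$, then $Q(H)\ge m_P(H)\ge HD(x,P)$. Hence $HD(x,Q)\ge HD(x,P)$. A halfspace attaining $HD(x,P)$ is active, which gives the reverse inequality.

(b) The second inequality holds because $x\in D^\alpha$. The point $x_k=x+v/k$ is outside $D^\alpha$, so $Q(H(v_k,v_k'x_k))<\alpha$ for some unit vector $v_k$. This halfspace misses $D^\alpha$. Every limit point of $(v_k)$ is therefore an outer normal at $x$, so $v_k\to v$. Fatou's lemma gives the first inequality. □

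PROOF OF THEOREM 1. We use Helgason's theorem ([4], Theorem I.2.6) in the following form. Let $g$ be continuous with $\|y\|^kg(y)$ bounded for every $k$. If $g$ integrates to zero over every hyperplane at distance greater than $A$ from the origin, then $g(y)=0$ for $\|y\|>A$. We also need a local counterpart.

LEMMA A.1. *Let $\sigma\ne0$ be a finite signed measure with compact support, and let $h(u)=\max\{u'y:y\in\operatorname{supp}\sigma\}$. There is no $v\in S^{d-1}$ such that $\sigma(H(u,t))=0$ for all $(u,t)$ near $(v,h(v))$.*

PROOF. Suppose there is. Since $h$ is continuous, for some $\eta>0$ we have $\sigma(H(u,t))=0$ whenever $\|u-v\|<\eta$ and $t>h(v)-3\eta$. Let $g$ be the convolution of $\sigma$ with a smooth probability density supported in $B(0,\eta)$. Use orthogonal coordinates $(z,t)\in\mathbb R^{d-1}\times\mathbb R$ with last axis $v$. Then

$$\int g(z,t+w'z)\,dz=0\qquad\text{for }t>h(v)-\eta\text{ and small }w.$$

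Differentiating in $w$ at $0$ gives $(d/dt)^{|k|}\int z^kg(z,t)\,dz=0$ for every multi-index $k$. These integrals vanish for large $t$, hence for all $t>h(v)-\eta$. As $g(\cdot,t)$ has compact support, it is zero for these $t$. Shrinking the mollifier shows that $\sigma$ vanishes on $\{v'y>h(v)-\eta\}$. This contradicts the definition of $h(v)$. □

Let $Q$ have the same depth as $P$, and suppose that $\sigma=Q-P\ne0$. We twice use the following observation. If

$$Q(\operatorname{int}H(u,t))\le T(u,t)\le Q(H(u,t))\tag{4}$$

on an open set of pairs $(u,t)$, then $\sigma(H(u,t))=0$ on that set. Indeed, $Q(H(u,t))\le T(u,s)$ for $s<t$ close to $t$, and $T$ is continuous.

*Step* 1: *$\sigma$ has compact support.* Fix $\alpha<\alpha_1$ and a unit vector $u$, and let $x$ maximize $u'x$ over $D^\alpha$. By continuity $HD(x,P)=\alpha$, so $T(v,v'x)=\alpha$ for some $v$. By (C1), $v'x=q_\alpha(v)$. Thus $v$ is an outer normal at $x$, and $v=u$ by (C2). Proposition 1(b) now gives (4) on $\{0<T<\alpha_1\}$. Using monotonicity in $t$ to include $T=0$, we obtain

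$$\sigma(H(u,t))=0\qquad\text{whenever }T(u,t)<\alpha_1.\tag{5}$$

This covers all $u$ once $t$ is large. The coordinates thus have the same tails under $Q$ as under $P$, so $Q$ has all moments. The convolution of $\sigma$ with a smooth compactly supported density therefore decreases faster than every power. Helgason's theorem, applied with shrinking mollifiers, shows that $\sigma$ has compact support. Define $h$ as in Lemma A.1.

*Step* 2: *regular pairs.* By (C1) and the implicit function theorem, $q_\alpha(u)$ is $C^3$ jointly in $\alpha\in(0,1)$ and $u\ne0$. Call $(v,\alpha)\in S^{d-1}\times(0,1)$ *regular* if, for some $c>0$,

$$q_\alpha(u)-u'\nabla q_\alpha(v)\ge c\|u-v\|^2\qquad\text{for all }u\in S^{d-1}.\tag{6}$$

Regular pairs form an open set. Indeed, (6) makes $\nabla^2q_\alpha(v)$ positive definite on $v^\perp$. For nearby pairs, Taylor's formula then gives (6) with a smaller $c$ when $u$ is in a fixed neighborhood of $v$, and continuity gives it elsewhere.

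For a regular pair, $x=\nabla q_\alpha(v)$ lies in $D^\alpha$, and $v'x=q_\alpha(v)$ by Euler's identity. If $w'v<0$, then $x+sw\in D^\alpha$ for small $s>0$, because $u'w<0$ for $u$ near $v$ and (6) leaves a positive margin for the other $u$. Hence $v$ is the only outer unit normal at $x$. Proposition 1(b) gives (4), so $\sigma(H(v,q_\alpha(v)))=0$ for all regular pairs.

The map $(v,\alpha)\mapsto(v,q_\alpha(v))$ is open. By Lemma A.1, we reach a contradiction once we find a regular pair with $q_\alpha(v)=h(v)$.

*Step* 3: *the contact point.* Let $\alpha_0=\min_uT(u,h(u))$, attained at $u_0$. By (5) and Lemma A.1, $\alpha_0\ge\alpha_1$. Comparing $u$ with $-u$ gives $\alpha_0\le1/2$. Put $q=q_{\alpha_0}$ and $D=D^{\alpha_0}$. Then $h\le q$, so $\operatorname{supp}\sigma\subset D$, and $h(u_0)=q(u_0)$. Move the origin to a point of $\operatorname{supp}\sigma$ that maximizes $u_0'y$. Now

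$$0\le h\le q,\qquad Z:=\{u\in S^{d-1}:q(u)=0\}\ne\varnothing.\tag{7}$$

We claim that $D$ has interior points. Since $\sigma$ has total mass zero, its support contains distinct points $x_1$ and $x_2$. If $D$ had no interior, their midpoint $x$ would have depth exactly $\alpha_0$, so $q(v)=v'x$ for some $v$. Both nonnegative functions $u\mapsto q(u)-u'x_i$ would then vanish at $v$. This gives $x_1=\nabla q(v)=x_2$, which is false.

*Step* 4: *sliding a ball.* Choose $B(a,r)\subset D$ with $r>0$. For $0<\varepsilon<r$, let $s_\varepsilon$ be the least $s\ge0$ with $B(sa,\varepsilon)\subset D$. Since $0\in\partial D$ and $D$ is convex, $0<s_\varepsilon\le\varepsilon/r$. By (2),

$$q(u)\ge s_\varepsilon a'u+\varepsilon\qquad\text{for all }u\in S^{d-1},\tag{8}$$

and by minimality equality holds at some $v=v_\varepsilon$.

As $\varepsilon\to0$ we have $q(v)=O(\varepsilon)$, so the distance from $v$ to $Z$ tends to zero. Let $z\in Z$ be nearest to $v$. Inequality (8) at $z$ reads $\varepsilon\le-s_\varepsilon a'z$. Therefore

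$$q(v)=s_\varepsilon a'v+\varepsilon\le s_\varepsilon a'(v-z)=o(\varepsilon).\tag{9}$$

Equality in (8) also gives $\nabla q(v)=s_\varepsilon a+\varepsilon v$, and hence

$$q(u)-u'\nabla q(v)\ge\varepsilon(1-u'v)=\tfrac12\varepsilon\|u-v\|^2,\qquad u\in S^{d-1}.\tag{10}$$

Set $\alpha=T(v,h(v))$. By (7) and (9), $q(v)-h(v)=o(\varepsilon)$. By (C1), $\alpha-\alpha_0=o(\varepsilon)$ and $q_\alpha(v)=h(v)$. The function $\Delta=q_\alpha-q$ and its first two derivatives are thus $o(\varepsilon)$ uniformly on $\{1/2\le\|u\|\le1\}$. Euler's identity and Taylor's formula give

$$|\Delta(u)-u'\nabla\Delta(v)|\le o(\varepsilon)\|u-v\|^2\qquad\text{uniformly in }u\in S^{d-1}.$$

Together with (10), this shows that $(v,\alpha)$ is regular for small $\varepsilon$. This is the required contradiction. □

PROOF OF COROLLARY 1. Condition (C3) is clear. In cases (a) and (c), smoothness of $T$ follows by mapping $H(u,t)$ to a fixed halfspace with a smoothly varying rigid motion and differentiating under the integral. In case (b) it holds because hyperplanes meeting the interior of $K$ are transversal to $\partial K$. In all cases $f>0$ on the interior of its convex support, so $\partial T/\partial t<0$ where $0<T<1$. It remains to verify (C2).

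LEMMA A.2. *In cases* (a)–(c), *fix $u\in S^{d-1}$ and $w\in\mathbb R^d$. Put $t_0=q_\alpha(u)$, $x=\nabla q_\alpha(u)$ and*

$$m_k(t)=\int_{u'y=t}(w'(y-x))^kf(y)\,dy.$$

*Then $m_1(t_0)=0$ and $w'\nabla^2q_\alpha(u)w=-m_2'(t_0)/m_0(t_0)$.*

PROOF. For $X\sim P$ let $A(s,t)=\Pr(u'X+sw'(X-x)\ge t)$. This is $C^3$ near $(0,t_0)$, and the $m_k$ are continuous near $t_0$. Integrating against a test function of $t$ and differentiating in $s$ shows that, at $s=0$,

$$A_t=-m_0,\qquad A_s=m_1,\qquad A_{ss}=-m_2'.$$

The function $r(s)=q_\alpha(u+sw)-sw'x$ satisfies $A(s,r(s))=\alpha$ and $r'(0)=0$. Differentiating this identity twice at $0$ gives both claims. □

In particular, $x$ is the centroid of $f$ on the section $\{u'y=t_0\}$. It suffices to show, for all small $\alpha$ and all $u$, that $m_2'(t_0)<0$ for every unit $w$ in some subspace complementary to $u$. Since $\nabla^2q_\alpha(u)u=0$, the Hessian is then positive semidefinite with kernel $\mathbb Ru$, so $q_\alpha$ is convex. Two outer normals at one point of $D^\alpha$ cannot be opposite when $\alpha<1/2$. If they were distinct, $q_\alpha$ would be linear on the segment between them, which the Hessian excludes.

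In cases (a) and (b), choose the origin and $r>0$ so that $f$ is bounded below on $B(0,2r)$. For small $\alpha$ we have $u'x=t_0>r$ for all $u$. We take $w\perp x$, so that $w'(y-x)=w'y$.

(a) Write $m_2=m_++m_-$, where $m_\pm$ uses the square of the positive or negative part of $w'y$. Marginals of log-concave functions are log-concave [15], so $m_\pm$ are log-concave. They are positive near $t_0$ because $m_1(t_0)=0$.

Integrating over a disc of radius $r/2$ about $\pm rw$ gives $m_\pm(\pm ru'w)\ge c_1>0$, uniformly in $u$ and $w$. On the other hand, $m_2(t_0)\to0$ uniformly as $\alpha\to0$. Indeed, along a subsequence the sections either go to infinity or converge to a hyperplane on which $f=0$. So for small $\alpha$, each $m_\pm$ is smaller at $t_0$ than at an earlier point. By log-concavity its right derivative at $t_0$ is negative.

(b) Let $\kappa$ be the diameter of $K\cap\{u'y=t_0\}$. By strict convexity, $\kappa\to0$ uniformly in $u$ as $\alpha\to0$. For $0<\lambda<1$, the map

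$$y\mapsto(1-\lambda)y+\lambda(r/\kappa)(y-x)$$

sends this section into the section at level $(1-\lambda)t_0$. It multiplies both lengths and $w'y$ by $1+\lambda(r/\kappa-1)$, and it moves points by $O(\lambda)$. As $\log f$ is Lipschitz on $K$,

$$m_2((1-\lambda)t_0)\ge(1+\lambda(r/\kappa-1))^{d+1}e^{-C\lambda}m_2(t_0),$$

with $C$ depending only on $P$. Letting $\lambda\downarrow0$ gives $m_2'(t_0)<0$ when $\kappa$ is small.

(c) Take $w\perp u$. The component $N(a,\Sigma)$ contributes $\phi(t)(z(t)^2+s^2)$ to $m_2(t)$. Here $\phi$ is the density of $u'X$, and $z(t)$ and $s^2$ are the conditional mean and variance of $w'(X-x)$ given $u'X=t$. By compactness, the slope $b$ of the affine function $z$ is bounded and $s^2$ is bounded below. The derivative of the contribution is

$$\phi(t)\Big[2bz(t)-\frac{t-u'a}{u'\Sigma u}\,(z(t)^2+s^2)\Big].$$

This is negative for $t$ above a constant depending only on $P$. Finally, $t_0\to\infty$ uniformly in $u$ as $\alpha\to0$. □

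PROOF OF THEOREM 2. We work with finite measures and normalize at the end. For $y\in\mathbb R^d$ put $y_0=1-\sum_{j\ge1}y_j$. Then $y_0,\dots,y_d$ are barycentric coordinates for the simplex with vertices $e_0=0,e_1,\dots,e_d$. Let $c$ be its barycenter, and put

$$\vartheta=y_0/y_1,\qquad G_t=\{y:y_0\ge ty_1\}.$$

The parameters $\delta$ and $\gamma$ are sufficiently small positive numbers depending only on $d$. Constants in $O(\cdot)$ depend only on $d$. Let $W(s)=10(s/\delta)^\gamma$, and let $M$ be the sum of the following measures.

(i) For $j=0,\dots,d$, the measure $\mu_j$ is $p_j$ times the law of $e_j+R_jV$. Here $p_0=7$, $p_1=9$ and $p_j=10$ for $j\ge2$. The vector $V$ is uniform on $[1,2]^d$. The variable $R_j\in(0,\delta]$ is independent of $V$, with $p_j\Pr(R_j\le s)=\min\{p_j,W(s)\}$.

(ii) The measure $\pi$ is Lebesgue measure on $[-1/2,2]\times[-2,-1]^{d-1}$ in the coordinates $(\vartheta,y_2,\dots,y_d)$. On its support, $y_1=(1-\sum_{j\ge2}y_j)/(1+\vartheta)\in[2/3,4d]$. Thus $\pi(G_t)=2-t$ for $-1/2\le t\le2$.

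(iii) Lebesgue measure on $C=B(c,2\delta)$.

(iv) A uniform measure on a fixed ball containing all the other parts in its interior. Its total mass is $\varepsilon=\operatorname{vol}B(0,\delta/2)$.

(v) Any measure $\rho$ on $C_0=B(c,\delta)$ with density at most one.

Let $L$ be the sum of (ii)–(v). Let $\mathcal H$ consist of the halfspaces $G_t$ and all halfspaces that contain or miss $C_0$. We prove the following.

*Claim.* If $H\notin\mathcal H$ and $x\in H$, then some $H'\in\mathcal H$ contains $x$ and has $M(H')\le M(H)$.

The claim implies that the depth of $M$ depends on $\rho$ only through its image under $\vartheta$. Take $\rho_1\neq0$ with a smooth density, at most $1/2$, supported in $B(c,\delta/2)$. Let $\rho_2$ be its image under a homothety with center $e_2$ and ratio close to, but different from, one. This homothety preserves $\vartheta$, so the two resulting measures $M$ have the same depth. Their outer contours are spheres by (iv), and the other assertions of the theorem are clear from the construction.

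*Step* 1: *a general bound.* Every $x$ lies in some $H'\in\mathcal H$ with $M(H')\le10+\varepsilon$. Indeed:

- If $x_j<0$ for some $j\ge1$, take $\{y_j\le x_j\}$. Its mass is in fact at most $3$.
- If $x_0\ge0$, take $G_0$, whose mass is $9+O(\delta)$.
- If $x_0<0$, then $x_j\ge1/d$ for some $j\ge1$. For $j\ge2$ take $\{y_j\ge1/d\}$, whose mass is at most $10+\varepsilon$. For $j=1$ take $\{y_1-3y_0\ge1/d\}$, whose mass is at most $9+5/6+\varepsilon$. Both miss $C$.

We may therefore assume that $M(H)<10+\varepsilon$.

*Step* 2: *the form of $H$.* Write $H=\{\ell\ge0\}$ with $\ell=\sum_{j=0}^da_jy_j$ and $\max|a_j|=1$. The boundary of $H$ meets $C_0$. Hence $\sum a_j=O(\delta)$ and $\operatorname{vol}(H\cap C)\ge\varepsilon$.

Call $j$ *full* if $\mu_j(H)=p_j$. If $j$ is not full, then $a_j\le O(\delta)$. So some index is full. Since $M(H)<10+\varepsilon$, exactly one index $i$ is full, and $i\in\{0,1\}$. It follows that $a_i=1-O(\delta)$.

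Suppose $i=1$. On the part of $\operatorname{supp}\pi$ where $|\vartheta|\le1/2$, we have $\ell\ge y_1/2-O(\delta)>0$. This gives $M(H)\ge9+1+\varepsilon$, which was excluded. Hence $i=0$, and after rescaling,

$$\ell=y_0-\sum_{j\ge1}b_jy_j.$$

Using positive and negative parts, put

$$\theta=b_1^+,\qquad b=\sum_{j\ge2}b_j^+,\qquad\beta=\max_{j\ge1}b_j^-.$$

Then $\beta=O(\delta)$ and $\theta+b=1+O(\delta)$.

*Step* 3: *a lower bound for $M(H)$.* Put $\omega=W(\beta/(4d))$. If $b_j=-\beta$, then $\ell(e_j+RV)\ge\beta-4dR$. As $j$ is not full, $\mu_j(H)\ge\omega$.

On $\operatorname{supp}\pi$ we have $\ell/y_1\ge\vartheta-\theta+b/(4d)-3d\beta$. Hence

$$\pi(H)\ge\pi(G_\theta)+b/(4d)-3d\beta.$$

Within the support of $M$, the symmetric difference of $H$ and $G_\theta$ lies in a slab of width $O(b+\beta)$. Parts (iii)–(v) give this slab mass $O(\delta)(b+\beta)$. Therefore

$$M(H)\ge7+\omega+L(G_\theta)+\frac b{5d}-4d\beta\ge8+\omega-O(\delta).\tag{11}$$

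In particular, $\omega<5/2$. The same slab estimate shows that $t\mapsto L(G_t)$ has Lipschitz constant at most $2$ on $[-1/2,2]$.

*Step* 4: *choice of $H'$.* By (11) and the first case of Step 1, we may assume that $x_1,\dots,x_d\ge0$. Then $\ell(x)\ge0$ gives $x_0\ge\theta x_1-\beta(1-x_0)$. Hence $1-x_0\le2$, and

$$x_1\le2,\qquad x_0\ge\theta x_1-2\beta.\tag{12}$$

Choose $j\ge1$ with $x_j$ largest. For $t\ge0$ and $0\le s\le1$, put

$$G_{t,s}=\{y_0-ty_1+sy_j\ge0\}.$$

At $e_i+RV$ with $i\ge1$, the defining function is at most $s\,I(i=j)-R$. Thus

$$M(G_{t,s})\le7+W(s)+L(G_{t,s}).\tag{13}$$

If $\beta=0$, take $H'=G_\theta$; the claim follows from (11)–(13). Assume now that $\beta>0$, and set $s=12d(x_1+\beta)$.

*Case* A: $W(s)\le\omega+1/2$. Then $W(s)<3$, so $s<\delta$. Take $H'=G_{3,s}$. It contains $x$ if $x_0\ge3x_1$. Otherwise $1\le4\sum_{i\ge1}x_i$, so $x_j\ge1/(4d)$, and $x\in H'$ by (12). The halfspace $H'$ misses $C$ and $\operatorname{supp}\pi$. By (13) and (11),

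$$M(H')\le7+\omega+\tfrac12+\varepsilon\le M(H).$$

*Case* B: $W(s)>\omega+1/2$. Put $k=4ds/\beta=48d^2(1+x_1/\beta)$. Then $k^\gamma=W(s)/\omega>6/5$. Hence $x_1>0$, and $\tau=\beta/x_1$ tends to zero as $\gamma\to0$, uniformly in $H$ and $x$. For small $\gamma$,

$$\omega=k^{-\gamma}W(s)\ge\frac1{2\sqrt k}\ge\frac{\sqrt\tau}{20d}\ge10d\tau.\tag{14}$$

If $x_0\ge0$, take $H'=G_t$ with $t=(\theta-2\tau)^+$. It contains $x$ by (12), and $M(H')\le7+L(G_\theta)+4\tau$. Since $\beta\le2\tau$, (14) gives $4\tau+4d\beta\le\omega$. So $M(H')\le M(H)$ by (11).

If $x_0<0$, then $\theta<2\tau$ by (12), so $b\ge5/6$. Also $x_j\ge1/d$. The halfspace $H'=G_{0,2d\beta}$ contains $x$ and $C$, and its intersection with $\operatorname{supp}\pi$ lies in $G_{-2d\beta}$. Thus

$$L(H')\le L(G_{-2d\beta})+\varepsilon\le L(G_\theta)+4\tau+O(\delta).$$

Since $W(2d\beta)=(8d^2)^\gamma\omega$, (11) and (13) yield

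$$M(H')-M(H)\le\tfrac52\big((8d^2)^\gamma-1\big)+4\tau+O(\delta)-\frac1{6d}.$$

The right-hand side is negative for small $\gamma$ and $\delta$. The claim follows. □

PROOF OF THEOREM 3. The perturbation comes from the next lemma.

LEMMA A.3. *Let $U\subset S^{d-1}$ be a cap smaller than a hemisphere, and let $\varphi\ne0$ be a real $C^\infty$ function on $S^{d-1}$ supported in $U$. Let $\psi\ne0$ be a real Schwartz function on $\mathbb R$ whose moments of order less than $N$ vanish, where $d+2\le N\le\infty$. Then there is a real $C^\infty$ function $g\ne0$ with $\int g=0$ and*

$$\int_{H(u,t)}g=\begin{cases}\varphi(u)\int_t^\infty\psi,&u\in U,\\[2pt]0,&u\notin U\cup(-U).\end{cases}$$

*If $N<\infty$, then $|g(y)|\le C(1+\|y\|)^{1-N}$. If $N=\infty$, then $g$ is a Schwartz function.*

PROOF. Define $g$ through its Fourier transform by $\hat g(0)=0$ and

$$\hat g(\xi)=\varphi(\xi/\|\xi\|)\hat\psi(\|\xi\|)+\varphi(-\xi/\|\xi\|)\hat\psi(-\|\xi\|).$$

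This function is conjugate symmetric and smooth away from $0$, and all its derivatives decrease rapidly at infinity. For finite $N$, its derivatives of order $j<N$ are $O(\|\xi\|^{N-j})$ near $0$, so it is $C^{N-1}$. For $N=\infty$ this holds for every finite $N$. The stated regularity and decay of $g$ follow.

The projection of $g$ on direction $u$ has Fourier transform $s\mapsto\hat g(su)$. It therefore equals $\varphi(u)\psi$ for $u\in U$ and vanishes for $u\notin U\cup(-U)$. □

Put $\eta=(1/2-\alpha^*)/2>0$ and choose $(u_0,t_0)$ with $T(u_0,t_0)=1/2$. Take a small cap $U$ about $u_0$ and an interval $I$ about $t_0$ such that $|T-1/2|<\eta$ on $U\times I$. Fix an integer $N\ge\max\{k+1,d+2\}$. Let $\psi$ be the $N$th derivative of a nonzero smooth function supported in $I$, and let $g$ be given by Lemma A.3.

For small $|\tau|$, the function $f+\tau g$ is a probability density and $|\tau|\int|g|\le\eta$. The only halfspaces whose mass changes are the two sides of the hyperplanes $\{u'y=t\}$ with $(u,t)\in U\times I$. Their $P$-mass exceeds $\alpha^*+\eta$. They are therefore slack, and their new mass is at least $\alpha^*$. Proposition 1(a) applies. □

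PROOF OF THEOREM 4. Put $r_k=30^k$, and expand the entire function

$$\prod_{m\ge0}(1-z/30^m)=\sum_{k\ge0}c_kz^k.$$

Choose a nonzero smooth $\chi$ supported in $(7/8,9/8)$ with $\int\chi=0$, and let

$$\psi(t)=\sum_{k\ge0}c_kr_k^{-1}\chi(t/r_k).$$

This is a nonzero Schwartz function. Its $m$th moment is a multiple of $\sum_kc_k30^{km}=0$. Moreover, $\int_t^\infty\psi=0$ unless $t/r_k\in(7/8,9/8)$ for some $k$. Apply Lemma A.3 with $N=\infty$ and $U=\{u:\|u-e_1\|\le1/8\}$ to obtain a Schwartz function $g$.

Let $f_0\ge|g|$ be a positive Schwartz function. One is obtained by convolving $e^{-\|y\|^2}+\sup_{B(y,1)}|g|$ with a smooth probability density supported in $B(0,1)$. Set

$$\varepsilon_k=\int_{\|y\|\ge r_k/7}f_0,\qquad p_k=\sum_{j\ge k}10^{j-k+1}\varepsilon_j.$$

Then $p_k\ge10\varepsilon_k$, $p_k\ge10p_{k+1}$ and $p_k=O(r_k^{-m})$ for every $m$.

For each $k\ge0$, add to $f_0$ two rescaled copies of a fixed smooth bump, each of mass $p_k$, supported in the balls $B(r_k(2e_1\pm e_2),r_k/8)$. Finally add a smooth bump in $B(0,1/10)$ that is heavier than everything else together. The result is a finite measure $M$ with a positive Schwartz density. Let $M'$ be obtained by adding $g$ to this density. It is nonnegative, has the same total mass, and dominates the sum of the bumps.

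The two measures can differ only on the halfspaces $H=H(u,t)$ with $u\in U$ and $t/r_k\in(7/8,9/8)$, and on their opposites. An opposite halfspace contains the central bump. It has more than half of the total mass under both measures, and this exceeds every depth value.

The halfspace $H$ contains both $k$th bumps, so $M(H)$ and $M'(H)$ are at least $2p_k$. Let $x\in H$. If $\|x\|\ge3r_k$, take $H'=H(x/\|x\|,3r_k)$. Otherwise $x_1\ge r_k/2$, and we take $H'=\{y_1\pm3y_2\ge r_k/2\}$, with the sign chosen so that $\pm x_2\ge0$. In either case $H'$ contains $x$, misses $B(0,r_k/7)$ and meets at most one of the $k$th bumps. The central bump and all earlier bumps lie in that ball. Hence

$$HD(x,M)\le p_k+2\sum_{j>k}p_j+\varepsilon_k\le\tfrac32p_k.$$

Thus $H$ is slack and $M'(H)\ge m_M(H)$. After normalization, Proposition 1(a) shows that $M$ and $M'$ have the same depth. Condition (C1) follows as in the proof of Corollary 1, and (C3) is clear. □
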